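\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ee}{\mathbf e}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
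\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}

\title{Derived Langlands duality and $S$-duality of elliptic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the elliptic affine Hecke algebras of two Langlands dual root data have equivalent derived categories, for all values of the parameters and for all Kac--Moody root data. More generally, the derived category depends only on the symplectic lattice $X_*\oplus X^*$ and the planes in it spanned by a simple root and its coroot. In finite type, with non-zero parameters and on a curve without complex multiplication, we prove a converse. It determines exactly which derived equivalences of the underlying abelian varieties lift to Hecke modules.
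\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a complex elliptic curve. To a root datum and a point $\hbar\in E$, Ginzburg, Kapranov and Vasserot \cite{GKV97} attach an algebra $\cH$ whose modules are sheaves with extra structure on the abelian variety $\fA=X_*\otimes E$. Using the dynamical operators of Rim\'anyi and Weber \cite{RW20}, Zhao and Zhong \cite{ZZ23} lifted the Fourier--Mukai transform to a functor from $\cH$-modules to modules over the Langlands dual algebra $\cH^L$. They obtained an equivalence between two special subcategories: flat bundles on one side, and modules of finite support on the other. Two questions remain. Are the whole derived categories equivalent? And which of the other derived equivalences of abelian varieties lift? This paper addresses both.

The answer to the first question is yes (Corollary~\ref{cor:langlands}):
\[
D^b(\Mod\cH)\simeq D^b(\Mod\cH^L).
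\]
The parameters may be unequal, torsion or zero. With quasi-coherent modules the result holds for every Kac--Moody root datum, so in particular for algebras of double affine type. For $\hbar\ne0$, the functor of \cite{ZZ23} is the zeroth cohomology of this equivalence (Proposition~\ref{prop:unique}).

For the second question, consider the symplectic lattice $\Lambda=X_*\oplus X^*$ with the planes $\bbZ\al_i^\vee\oplus\bbZ\al_i$ of the simple roots. Our main result is that \emph{every} symplectic isomorphism matching these planes for two root data is induced by a derived equivalence of their Hecke algebras (Theorem~\ref{thm:main}). Thus all of $SL_2(\bbZ)$ is realized for $GL_n$ and $E_8$, and all of $\Gamma_0(n)$ for $PGL_n$. Groups that are neither isomorphic nor Langlands dual, such as $SL_6$ and $SL_6/\mu_2$, can have derived equivalent algebras. Conversely, take root data of finite type with non-zero parameters, and suppose $\End E=\bbZ$. Then every derived equivalence compatible with the forgetful functors matches the planes and preserves the parameters up to sign (Theorem~\ref{thm:converse}). The lattice $\Lambda$ is the lattice of electric and magnetic charges in $S$-duality \cite{K06}, and the orbits we find in type $A$ are those of \cite{AST13}.

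We view $\cH$ as an algebra of integral kernels and conjugate it by an equivalence of abelian varieties. This idea is due to Polishchuk and Rothstein \cite{PR01} for $D$-algebras; see also \cite{P11}. At $\hbar=0$ the problem is one of lifting equivalences to equivariant categories, as studied in \cite{Pl07,M22}, where an obstruction in $H^2(W,\bbC^*)$ has to be controlled. The key point here is that for non-zero parameters the residue conditions \emph{force} the braid relations (Lemma~\ref{lem:braid}). This reduces the problem to a single simple root, and settles the case $\hbar=0$ as well. We use neither the dynamical Hecke algebra nor the braid relations of \cite{RW20}.

In \S~\ref{sec:hecke} and \S~\ref{sec:conv} we recall the algebra and fix the categorical framework. In \S~\ref{sec:pres} we characterize $\cH$ by its rank one subalgebras. The main theorems are proved in \S~\ref{sec:main}, and their consequences are collected in \S~\ref{sec:concl}.

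\section{The elliptic Hecke algebra}\label{sec:hecke}

\subsection{Setup}
A \emph{root datum} $\cR$ consists of dual lattices $X^*,X_*$ of rank $n$ and linearly independent families $(\al_i)_{i\in I}$ in $X^*$ and $(\al_i^\vee)_{i\in I}$ in $X_*$, such that $(\langle\al_j,\al_i^\vee\rangle)$ is a generalized Cartan matrix. Let $W$ be the Weyl group, with simple reflections $s_i$ and length function $\ell$. Let $\Phi$ be the set of real roots, and put $\Phi(w)=w\Phi^-\cap\Phi^+$. The data of \emph{finite type}, where $W$ is finite, are those of reductive groups. The Langlands dual $\cR^L$ is obtained by exchanging the two lattices and the two families.

Write $E=\bbC/(\bbZ+\bbZ\tau)$ and $\ee(x)=\exp(2\pi\sqrt{-1}x)$. A \emph{parameter} is a $W$-invariant function $\al\mapsto\hbar_\al$ from $\Phi$ to $E$; put $\hbar_i=\hbar_{\al_i}$. We lift it to a $W$-invariant function with values in $\bbC$, lifting $0$ to $0$. We then choose $\rho_\hbar\in X^*\otimes\bbC$ with $\langle\rho_\hbar,\al_i^\vee\rangle=\hbar_i$ for all $i$. For a constant parameter in finite type we take $\rho_\hbar=\hbar\rho$, where $\rho$ is half the sum of the positive roots.

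Put $\fA=X_*\otimes E$ and $\fA^\vee=X^*\otimes E$. An element $\mu\in X^*$ gives $\chi_\mu:\fA\to E$, written $z\mapsto z_\mu$; similarly $y\in X_*$ gives a map $\la\mapsto\la_y$ on $\fA^\vee$. We identify $\fA^\vee$ with $\Pic^0\fA$ by $\la\mapsto\cO(\la)$, where $\cO(\mu\otimes t)=\chi_\mu^*\cO([t]-[0])$. After lifting $\la$ to $X^*\otimes\bbC$, sections of $\cO(\la)$ are functions on $X_*\otimes\bbC$ with
\[
f(z+y+y'\tau)=\ee(\langle\la,y'\rangle)f(z),\qquad y,y'\in X_*.
\]

Let $\vartheta$ be the odd Jacobi theta function, with $\vartheta'(0)=1$. For $t\notin\bbZ+\bbZ\tau$, the function $\sigma_t(x)=\vartheta(x-t)/(\vartheta(t)\vartheta(x))$ has residue $-1$ at $0$, and
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_t(x+1)=\sigma_t(x),\qquad \sigma_t(x+\tau)=\ee(t)\sigma_t(x),\\
\sigma_t(x)\sigma_t(-x)=\wp(t)-\wp(x).
\end{gathered}
\end{equation}

\subsection{The twisted group algebra}
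Let $K$ be the function field of $\fA$, and put ${}^wf=f\circ w^{-1}$. For a sheaf $\cN$ on $\fA$, let $\cN\de_w$ be its pushforward to $\fA\times\fA$ along $z\mapsto(z,w^{-1}z)$. We write $\star$ for the derived convolution of kernels, so that
\[
\cN\de_v\star\cN'\de_w=(\cN\otimes{}^v\cN')\de_{vw}.
\]
The unit is $\cO=\cO\de_e$, and $K\rtimes W=\bigoplus_wK\de_w$ is an algebra.

By a \emph{bimodule} we mean a sheaf on $\fA\times\fA$ which is an increasing union of iterated extensions of sheaves $\cN\de_w$ with $\cN$ invertible. Bimodules are closed under $\star$, and act on quasi-coherent sheaves on $\fA$ by exact functors.

A $W$-orbit $O\subset\fA$ is countable. Since $\bbC$ is uncountable, $O$ lies in an affine open set, the ring $\cO_O=\bigcap_{z\in O}\cO_{\fA,z}$ is a localization of the coordinate ring of that set, and line bundles on $\fA$ become trivial over $\cO_O$. The word \emph{locally} will mean over these $W$-stable rings. Locally, a bimodule is an ordinary $\cO_O$-bimodule and $\star$ is the tensor product.

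\subsection{The residue conditions}
For $\al\in\Phi^+$ put $D_\al=\chi_\al^{-1}(0)$ and $D_{\hbar,\al}=\chi_\al^{-1}(\hbar_\al)$. Distinct positive real roots are not proportional, so their divisors have no common component.

\begin{definition}[\cite{GKV97}]\label{def:H}
The sheaf $\cH\subset K\rtimes W$ consists locally of the finite sums $\sum a_w\de_w$ satisfying the following conditions.
\begin{enumerate}
\item[i)] The poles of $a_w$ are simple and lie along the divisors $D_\al$.
\item[ii)] The sum $a_w+a_{s_\al w}$ has no pole along $D_\al$.
\item[iii)] Let $\al\in\Phi(w)$. If $\hbar_\al\ne0$, then $a_w$ vanishes along $D_{\hbar,\al}$. If $\hbar_\al=0$, then $a_w$ has no pole along $D_\al$.
\end{enumerate}
\end{definition}

Let $F_l\cH$ consist of the sums with $a_w=0$ for $\ell(w)>l$, and put
\[
\cH_i=\cH\cap(K\oplus K\de_{s_i}),\qquad
\cN_w=\cO\Big(\sum_{\al\in\Phi(w)}(D_\al-D_{\hbar,\al})\Big)\subset K.
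\]
The next lemma is known \cite{GKV97,R20}. We include a proof which covers all our root data and parameters.

\begin{lemma}\label{lem:pbw}
The sheaf $\cH$ is a subalgebra of $K\rtimes W$, and
\[
F_l\cH/F_{l-1}\cH=\bigoplus_{\ell(w)=l}\cN_w\de_w,\qquad \cH_i=\cO+\cN_{s_i}(\de_{s_i}-1).
\]
\end{lemma}
\begin{proof}
Work locally. Put $s=s_i$ and $T_i=b(\de_s-1)$, where $b$ generates $\cN_s$. We first show $T_i\cH\subset\cH$. The coefficients of $T_i\sum a_w\de_w$ are $a'_w=b({}^sa_{sw}-a_w)$.

If $a$ has at most a simple pole along $D_{\al_i}$, then $a+{}^sa$ is regular there. Hence so is
\[
{}^sa_{sw}-a_w=({}^sa_{sw}+a_{sw})-(a_{sw}+a_w).
\]
Also $a'_w+a'_{sw}=b({}^sh-h)$, where $h=a_w+a_{sw}$ is regular along $D_{\al_i}$, so that ${}^sh-h$ vanishes there. Together with the divisor of $b$, this gives all the conditions for $\al_i$. For a positive root $\al\ne\al_i$, we have $\al\in\Phi(w)$ if and only if $s\al\in\Phi(sw)$. So the conditions for $\al$ on $(a'_w)$ follow from those for $\al$ and $s\al$ on $(a_w)$. No other poles arise.

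Choose a reduced word for each $w$, and let $T_w\in\cH$ be the corresponding product of the $T_i$. Its coefficient at $\de_w$ generates $\cN_w$, and its other terms have smaller length. Conversely, let $\sum a_v\de_v\in F_l\cH$ and $\ell(w)=l$. For $\al\in\Phi^+\setminus\Phi(w)$ we have $\ell(s_\al w)>l$, so $a_w$ is regular along $D_\al$ by ii). Thus $a_w\in\cN_w$. By induction the $T_w$ form a left $\cO$-basis of $\cH$, and all the claims follow.
\end{proof}

\section{Convolution and derived equivalences}\label{sec:conv}
In this section we translate the lifting problem into a question about algebras. Objects attached to a second root datum $\cR'$ and parameter $\hbar'$ carry a prime.

\subsection{Module categories}
Let $D(\fA)$ and $D(\cH)$ be the unbounded derived categories of quasi-coherent sheaves on $\fA$ and of $\cH$-modules in such sheaves. We regard them as $\bbC$-linear stable $\infty$-categories.

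In finite type, $\Mod\cH$ denotes the category of coherent modules, as in \cite{ZZ23}. Every module is then the union of its coherent submodules. So $D^b(\Mod\cH)$ is the full subcategory of $D(\cH)$ lying over $D^b\Coh\fA$.

An \emph{equivalence} $\Psi:D(\fA)\to D(\fA')$ is always $\bbC$-linear. It is given by a kernel $\cK\in D^b\Coh(\fA'\times\fA)$, and preserves bounded coherent complexes. It induces the monoidal equivalence $\Ad_\Psi\cF=\cK\star\cF\star\cK^{-1}$. We say that $\Psi$ \emph{lifts} if there is an equivalence $D(\cH)\to D(\cH')$ which the forgetful functors intertwine with $\Psi$.

\begin{lemma}\label{lem:monad}
The equivalence $\Psi$ lifts if and only if $\Ad_\Psi\cH\cong\cH'$ as algebras.
\end{lemma}
\begin{proof}
The forgetful functor on modules is exact and faithful and preserves direct sums. Its left adjoint $\cH\star-$ is exact. Therefore $D(\cH)\to D(\fA)$ is conservative and preserves colimits, and by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{Lur} it is monadic, with monad $\cH\star-$. So a lift amounts to an isomorphism of monads.

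The monoidal category of colimit-preserving $\bbC$-linear endofunctors of $D(\fA')$ is $D(\fA'\times\fA')$ \cite[Theorem 1.2]{BFN10}. In it, the bimodules form a full monoidal subcategory with discrete mapping spaces, since sheaves have no negative Ext groups. Hence an isomorphism of monads is an ordinary isomorphism of algebras.
\end{proof}

\subsection{The charge lattice}\label{subsec:class}
Equip $\Lambda=X_*\oplus X^*$ with the symplectic form
\[
\omega((y,\mu),(y',\mu'))=\langle\mu',y\rangle-\langle\mu,y'\rangle.
\]
For $p=(a,\la)\in\Lambda\otimes E=\fA\times\fA^\vee$, let $S_p$ be the functor $\cO(\la)\otimes\tr_{a*}(-)$, or its kernel, where $\tr_a$ is translation by $a$. Let $g:\Lambda\to\Lambda'$ be a symplectic isomorphism. We say that $\Psi$ has \emph{class} $g$ if $\Psi S_p\cong S_{gp}\Psi$ for all $p$. Here are three examples.
\begin{itemize}
\item The kernel $\cO\de_w$ has class $w$.
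\item Tensoring with $\chi_\nu^*\cO([0])$ has class $(y,\mu)\mapsto(y,\mu-\langle\nu,y\rangle\nu)$.
\item Mukai's equivalence $\Psi_\cP:D(\fA)\to D(\fA^\vee)$, whose kernel is the Poincar\'e bundle $\cP$, has class $J:(y,\mu)\mapsto(-\mu,y)$. It sends $\cO(\la)$ to the shifted skyscraper $\cO_{-\la}[-n]$, and applying it twice gives $(-1)^*[-n]$ \cite{Mu81}.
\end{itemize}
After a choice of bases, the last two kinds of classes generate $Sp_{2n}(\bbZ)$. So every $g$ is the class of some equivalence.

We use three results of Orlov \cite[Corollary 2.13, Propositions 2.18, 3.2, 3.3]{O02}.
\begin{enumerate}
\item[(O1)] If $\End E=\bbZ$, then every equivalence has a class.
\item[(O2)] The autoequivalences of class $1$ are the functors $S_p[k]$.
\item[(O3)] The kernel of an equivalence is a sheaf, up to shift.
\end{enumerate}

\begin{definition}\label{def:duality}
For a root $\al$, put $\Lambda_\al=\bbZ\al^\vee\oplus\bbZ\al\subset\Lambda$. A \emph{duality} $g:\cR\to\cR'$ is a symplectic isomorphism $\Lambda\to\Lambda'$ such that $g\Lambda_{\al_i}=\Lambda'_{\al'_i}$ for all $i$, for some identification $I=I'$.
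\end{definition}

The reflection $s_\al$ acts by $-1$ on $\Lambda_\al$ and by $1$ on its orthogonal complement. So a duality satisfies $gs_ig^{-1}=s'_i$. It identifies the two Coxeter groups, and hence the two sets of parameters. The basic example is $J:\cR\to\cR^L$.

\section{A presentation by intertwiners}\label{sec:pres}
We describe a twist of $\cH$ in terms which survive conjugation by an equivalence. The elements $u_i$ below are analogues of the intertwiners of graded Hecke algebras \cite{Lus89}.

\begin{definition}
A \emph{Bruhat algebra} is an algebra $\cB$ in bimodules with an exhaustive multiplicative filtration $\cO=F_0\subset F_1\subset\cdots$ such that
\[
F_l/F_{l-1}=\bigoplus_{\ell(w)=l}\gr_w,\qquad \gr_w\cong\cO\de_w,
\]
and $\gr_v\star\gr_w\to\gr_{vw}$ is an isomorphism whenever $\ell(vw)=\ell(v)+\ell(w)$.
\end{definition}

Such an algebra embeds in the sum $\cB_K$ of its stalks at the generic points of the graphs of the elements of $W$. This is a $W$-graded ring whose components are lines over $K$. The map $F_{\ell(w)}\to\gr_w$ takes the component of degree $w$. Thus a trivialization $\gr_{s_i}\cong\cO\de_{s_i}$, which is unique up to a constant, gives an element $u_i\in\cB_K$ of degree $s_i$. The preimage of $\gr_{s_i}$ in $F_1$ is the subalgebra $\cB_i=\cB\cap(K\oplus Ku_i)$. These subalgebras generate $\cB$.

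\subsection{Rank one}\label{subsec:rankone}
Suppose there is a single simple root $\al$, with reflection $s$. The root datum is the product of a torus with $GL_2$, $SL_2$ or $PGL_2$; we call this factor its \emph{type}. Outside type $SL_2$, the root $\al$ is primitive and the fibers of $\chi_\al$ are connected. The fixed locus $\fA^s$ is $\chi_\al^{-1}(E[2])$ in type $PGL_2$, and is $D_\al$ otherwise.

Consider an extension $0\to\cO\to\cB\to\cN\de_s\to0$ with $\cN$ invertible, embedded in the sum of its two generic stalks. If $u$ is a local generator of $\cN\de_s$, then locally $\cB=\cO\oplus\cO(u+\zeta)$, where $\zeta\in K$ is unique modulo $\cO$. The identity
\[
(u+\zeta)h={}^sh\,(u+\zeta)+\zeta(h-{}^sh),\qquad h\in\cO,
\]
shows that $\zeta\in\cO(\fA^s)$. So the extension is described by its \emph{polar part}
\[
\xi:\cN\to\cO(\fA^s)/\cO,\qquad u\mapsto\zeta,
\]
and it splits if and only if $\xi=0$. The residue with respect to $dz_\al$ identifies $\cO(\fA^s)/\cO$ with $\cO_{\fA^s}$. For $\cN=\cO$, the polar part is therefore given by one constant residue on each component of $\fA^s$.

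A Bruhat algebra with a trivialization of $\gr_s$ is determined by $\xi$ and the $s$-invariant function $f=u^2$. We denote it by $\cB(\xi,f)$. Rescaling $u$ replaces $(\xi,f)$ by $(r\xi,r^2f)$ with $r\in\bbC^*$. Since
\[
(u+\zeta)^2=(\zeta+{}^s\zeta)(u+\zeta)+f-\zeta\,{}^s\zeta,
\]
the condition for closure under multiplication is
\begin{equation}\label{eq:polar}
f\equiv\zeta\,{}^s\zeta\pmod{\cO}.
\end{equation}
In other words, $f$ is regular off $\fA^s$, and has principal part $-r^2/(z_\al-\eta)^2$ along a component on which $z_\al=\eta$ and $\xi$ has residue $r$.

Let $\xi_\al$ have residue $1$ on $D_\al$ and $0$ on the rest of $\fA^s$. For $c\in\bbC$ put
\[
\cB_\al(c)=\cB\big(\xi_\al,\ c-\wp(z_\al)\big).
\]

\begin{lemma}\label{lem:modules}
\begin{enumerate}
\item Let $x\in\fA$ and $t=x_\al\notin E[2]$. Then the skyscraper $\cO_x$ is a $\cB_\al(\wp(t))$-module.
\item Let $\la\in X^*\otimes\bbC$ and $t=\langle\la,\al^\vee\rangle\notin\bbZ+\bbZ\tau$. Then $u=\sigma_t(z_\al)\de_s$ acts on rational sections of $\cO(\la)$. The operators $a+bu$ with $a\in K$ and $b\in\cO$ which preserve regular sections form the algebra $\cB_\al(\wp(t))$.
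\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near $\{x,sx\}$ the algebra is $\cO\oplus\cO u$, and $u^2$ vanishes at $x$. Let $u$ act by zero.

(2) By \eqref{eq:sigma} and the formula $sy=y-\langle\al,y\rangle\al^\vee$, the operator $u$ preserves the multipliers of $\cO(\la)$, and $u^2=\wp(t)-\wp(z_\al)$. Let $f$ be a regular section. On the hyperplane $z_\al=k+l\tau$, with $k,l\in\bbZ$, we have
\begin{equation}\label{eq:hyperplane}
{}^sf(z)=f(z-(k+l\tau)\al^\vee)=\ee(-lt)f(z),
\end{equation}
while $\sigma_t(z_\al)$ has residue $-\ee(lt)$. So $uf$ has residue $-f$ along every component of $D_\al$. Hence $a+bu$ preserves regular sections exactly when $a$ has polar part $b\xi_\al$.
\end{proof}

\subsection{Arbitrary rank}
Return to a general root datum, and put
\[
\cH^\circ=\cO(\rho_\hbar)\star\cH\star\cO(-\rho_\hbar).
\]

\begin{prop}\label{prop:pres}
The algebra $\cH^\circ$ is a Bruhat algebra, and the $u_i$ can be chosen so that:
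\begin{enumerate}
\item they satisfy the braid relations;
\item $\cH^\circ_i=\cB_{\al_i}(\wp(\hbar_i))$ if $\hbar_i\ne0$, and $\cH_i^\circ=\cB(0,1)$ if $\hbar_i=0$.
\end{enumerate}
Every Bruhat algebra with these two properties is isomorphic to $\cH^\circ$.
\end{prop}
\begin{proof}
View $\cH^\circ$ as an algebra of operators on rational sections of $\cO(\rho_\hbar)$. Put $b_\al=\sigma_{\hbar_\al}(z_\al)$ if $\hbar_\al\neq0$, and $b_\al=1$ otherwise. The divisor of $b_\al$ is $D_{\hbar,\al}-D_\al$. By Lemma~\ref{lem:pbw}, the operator
\[
u_w=\Big(\prod_{\al\in\Phi(w)}b_\al\Big)\de_w
\]
trivializes $\gr_w$. When lengths add we have $\Phi(vw)=\Phi(v)\sqcup v\Phi(w)$, so $u_vu_w=u_{vw}$. This proves the first claim and (1). The algebra $\cH_i$ consists of the operators in $K+\cN_{s_i}\de_{s_i}$ which preserve $\cO$. So (2) follows from Lemma~\ref{lem:modules}(2) if $\hbar_i\ne0$, and is immediate if $\hbar_i=0$.

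Let $\cB$ have properties (1) and (2). Consider the ring generated by $K$ and symbols $u_i$, subject to $u_if={}^{s_i}fu_i$, the braid relations, and the values of $u_i^2$ given by (2). By the solution of the word problem in Coxeter groups, it is spanned over $K$ by one reduced monomial for each $w$. These monomials are a basis of $\cB_K$, so the ring is $\cB_K$. We obtain an isomorphism $\cB_K\cong\cH_K^\circ$. It matches the generating subalgebras $\cB_i$ and $\cH_i^\circ$, and hence $\cB$ and $\cH^\circ$.
\end{proof}

For non-zero parameters, property (1) is automatic.

\begin{lemma}\label{lem:braid}
Let $\cB$ be a Bruhat algebra with elements $u_i$ such that $\cB_i=\cB_{\al_i}(c_i)$ for all $i$. Then the $u_i$ satisfy the braid relations.
\end{lemma}
\begin{proof}
Let $s_is_j$ have finite order $m\ge2$. The products $u_iu_j\cdots$ and $u_ju_i\cdots$ of $m$ factors trivialize the same sheaf $\gr_w$. So $u_iu_j\cdots=\epsilon\,u_ju_i\cdots$ for some $\epsilon\in\bbC^*$.

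Work over the local ring at $0\in\fA$, and let $T_i=u_i+\zeta_i$ be the generator of $\cB_i$. Then
\[
Y=T_iT_j\cdots-\epsilon\,T_jT_i\cdots\in F_{m-1}.
\]
Let $v=s_js_i\cdots$ have length $m-1$, and write $w=s_iv=vs_k$, so that $v\al_k=\al_i$. In the first product, a term of degree $v$ arises only by choosing $\zeta_i$ from the first factor and $u$'s from all others. In the second, it arises only by choosing $\zeta_k$ from the last factor. So $Y$ has component $(\zeta_i-\epsilon\,{}^v\zeta_k)u_v$ in degree $v$, where $u_v=u_ju_i\cdots$.

This component lies in $\cO u_v$, because $Y\in F_{m-1}$. Now $\zeta_i$ and ${}^v\zeta_k$ both have polar part $\xi_{\al_i}$, which is non-zero. Hence $\epsilon=1$.
\end{proof}

\section{Lifting equivalences in steps}\label{sec:main}

\subsection{From dualities to equivalences}
\begin{theorem}\label{thm:main}
Let $g:\cR\to\cR'$ be a duality. There is an equivalence $\Psi:D(\fA)\to D(\fA')$ of class $g$ such that
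\[
\Ad_\Psi\cH^\circ\cong\cH'^\circ
\]
for all parameters with $\hbar'_i=\pm\hbar_i$. Consequently $\cO(-\rho'_{\hbar'})\otimes\Psi(\cO(\rho_\hbar)\otimes-)$ lifts to an equivalence
\[
D(\cH)\simeq D(\cH').
\]
In finite type it restricts to $D^b(\Mod\cH)\simeq D^b(\Mod\cH')$. For $g=J$ one can take $\Psi=\Psi_\cP$.
\end{theorem}

The proof has three steps. In the first two, $\cR$ and $\cR'$ each have a single simple root, $\al$ and $\al'$, with reflections $s$ and $s'$.

\subsubsection{Step 1: elementary equivalences}
Suppose we are given $\Psi$ and an isomorphism $\phi:\Ad_\Psi(\cO\de_s)\to\cO\de_{s'}$. Then $\Ad_\Psi\cB(\xi,f)$ is a Bruhat algebra, and $\phi$ trivializes its quotient. So it is of the form $\cB(\xi',f')$.

Let $\kappa\in\bbC^*$ be the constant such that $\Ad_\Psi$ and $\phi$ carry the multiplication $\cO\de_s\star\cO\de_s\to\cO$ to $\kappa$ times the multiplication for $s'$. Adding a constant $c$ to $f$ leaves the underlying extension unchanged. It adds to the multiplication $c$ times the composite
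\[
\cB\star\cB\to\cO\de_s\star\cO\de_s\to\cO\to\cB.
\]
Therefore
\begin{equation}\label{eq:transport}
\Ad_\Psi\cB(\xi,f+c)=\cB(\xi',f'+\kappa c),\qquad \Ad_\Psi\cB(0,1)=\cB(0,\kappa).
\end{equation}

Call $\Psi$ \emph{adapted} to $(\al,\al')$ if there is a $\phi$ for which $\Ad_\Psi\cB_\al(c)=\cB_{\al'}(c)$ for all $c$. In that case $\kappa=1$. Adapted equivalences are closed under composition, inversion and shifts. Put
\[
Z_\al=\{(a,\la)\in\fA\times\fA^\vee\mid a_\al=0,\ \la_{\al^\vee}=0\}.
\]

\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item Let $\cL$ be an $s$-equivariant line bundle, and let $\epsilon:\fA^s\to\{\pm1\}$ give the action of $s$ on its fibers. Conjugation by $\cL$ carries $\cB(\xi,f)$ to $\cB(\epsilon\xi,f)$. So $\cL\otimes-$ is adapted if $\epsilon$ is constant on $D_\al$.
\item The functors $S_p$ with $p\in Z_\al$, and the functor $(-1)^*$, are adapted.
\end{enumerate}
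\end{lemma}
\begin{proof}
(1) In a local trivialization of $\cL$, the equivariant structure is a unit $j$ with $j\,{}^sj=1$ and $j|_{\fA^s}=\epsilon$. The new generator is $ju$. Its square is $f$, and $j(u+\zeta)=ju+j\zeta$.

(2) Translation by $a\in D_\al$ commutes with $s$ and preserves $z_\al$. Suppose $\la_{\al^\vee}=0$, and lift $\la$, so that $\langle\la,\al^\vee\rangle=k'+l'\tau$ with $k',l'\in\bbZ$. Then $\ee(l'z_\al)\de_s$ is an equivariant structure on $\cO(\la)$, and $\epsilon=1$ on $D_\al$ by \eqref{eq:hyperplane}. Finally, $(-1)^*$ preserves $\wp(z_\al)$ and negates $\xi_\al$; replace $u$ by $-u$.
\end{proof}

The next lemma recognizes adapted equivalences from supports of modules.

\begin{lemma}\label{lem:test}
Suppose that $\Ad_\Psi(\cO\de_s)\cong\cO\de_{s'}$ and that $\cR'$ is not of type $SL_2$. Let $t_0\in E$. Suppose that for all but finitely many $t\in E$ there is a non-zero coherent $\cB_\al(\wp(t))$-module $M_t$ such that $\Psi(M_t)$ is supported on $\chi_{\al'}^{-1}(t+t_0)$. If $t_0=0$, or if $\cR'$ has type $GL_2$, then $\Psi$ is adapted.
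\end{lemma}
\begin{proof}
By \eqref{eq:transport}, $\Ad_\Psi\cB_\al(c)=\cB(\xi',f'+\kappa c)$ with $\xi',f'$ independent of $c$. The fibers of $\chi_{\al'}$ are connected, and $f'$ is regular outside finitely many of them. So $f'=h(z_{\al'})$ for an elliptic function $h$.

Take a general $t$ and put $c=\wp(t)$. A non-zero cohomology sheaf $N$ of $\Psi(M_t)$ is a module over $\cB(\xi',f'+\kappa c)$. Its support is disjoint from $\fA'^{s'}$, so $u$ acts on it. The support is also disjoint from its own image under $s'$, so $u$ acts by zero. Hence $u^2$ kills $N$, which gives
\[
h(t+t_0)+\kappa\wp(t)=0.
\]
In particular $h$ has a pole at $t_0$. In type $GL_2$ we have $\fA'^{s'}=D_{\al'}$, so $t_0=0$ in this case too.

Rescale $\phi$ so that $\kappa=1$. Then $f'=-\wp(z_{\al'})$. By \eqref{eq:polar}, $\xi'$ has residue $\pm1$ on the connected divisor $D_{\al'}$, and $0$ elsewhere. After changing the sign of $\phi$ if necessary, $\xi'=\xi_{\al'}$.
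\end{proof}

\begin{lemma}\label{lem:fourier}
The equivalence $\Psi_\cP$ is adapted to $(\al,\al^\vee)$.
\end{lemma}
\begin{proof}
The bundle $\cP$ is invariant under $s\times s$, so an isomorphism $\phi$ exists. Suppose $\cR^L$ is not of type $SL_2$. By Lemma~\ref{lem:modules}(2), we can apply Lemma~\ref{lem:test} with $t_0=0$ and $M_t=\cO(\la)$, where $\la_{\al^\vee}=-t$.

If $\cR^L$ has type $SL_2$, then $\cR$ has type $PGL_2$, so the transform in the opposite direction is adapted. The composite of the two is $(-1)^*[-n]$, which is adapted as well.
\end{proof}

\subsubsection{Step 2: all dualities in rank one}
\begin{prop}\label{prop:rankone}
If $g:\Lambda\to\Lambda'$ is a symplectic isomorphism with $g\Lambda_\al=\Lambda'_{\al'}$, then some equivalence of class $g$ is adapted to $(\al,\al')$.
\end{prop}
\begin{proof}
The sublattice $\Lambda_\al$ is saturated exactly in type $GL_2$. So either both data have this type or neither does.

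\emph{Suppose neither has type $GL_2$.} By Lemma~\ref{lem:fourier} we may assume that $\cR=\cR'$ has type $SL_2$. Then $\fA=E\times\fA_0$, with $s=(-1)\times1$. Correspondingly $\Lambda=\bbZ^2\oplus\Lambda_0$, with $\Lambda_\al=\bbZ\oplus2\bbZ$. Hence $g=g_1\oplus g_0$, where $g_1\in\Gamma_0(2)$.

An equivalence acting only on the factor $\fA_0$ is adapted, which takes care of $g_0$. On $E$, the bundle $\cO(2[0])$ comes from $E/{\pm1}$. So tensoring with it is adapted by Lemma~\ref{lem:twist}; its class is $\sm10{-2}1$. For $PGL_2$ the divisor $D_\al$ is a point, so tensoring with $\cO([0])$ is adapted. Its conjugate by $\Psi_\cP$ is adapted for $SL_2$, and has class $\sm1101$. These two matrices generate $\Gamma_0(2)$.

\emph{Suppose both have type $GL_2$.} Identify $X^*=X_*=\bbZ^n$ so that $\al=\al^\vee=e_1-e_2$. Both $\Psi_\cP$ and tensoring with $\cO([0])^{\boxtimes n}$ are adapted, the latter because $D_\al$ is connected. Their classes restrict to generators of $SL(\Lambda_\al)$. Since $g$ is symplectic, we may therefore assume $g(0,\al)=(0,\al')$.

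Choose any $\Psi$ of class $g$. By (O2),
\[
\Ad_\Psi(\cO\de_s)\cong S_p\star\cO\de_{s'}[k]
\]
for some $p=(a,\la)$ and $k$. The square of this kernel is $\cO$, so $k=0$. Replacing $\Psi$ by $S_q\Psi$ adds $(1-s')q$ to $p$. We claim that $p$ can be made zero in this way.

The extension $\Ad_\Psi\cB_\al(c)$ of $S_p\star\cO\de_{s'}$ by $\cO$ does not split. So the supports of these two sheaves meet. This says $a\in(1-s')\fA'$, and we may assume $a=0$. The polar part of the extension is now a non-zero map $\cO(\la)\to\cO_{D_{\al'}}$. So $\cO(\la)$ is trivial on the abelian subvariety $D_{\al'}$. That is, $\la\in\al'\otimes E=(1-s')\fA'^\vee$, which proves the claim.

Thus we may assume $\Ad_\Psi(\cO\de_s)\cong\cO\de_{s'}$. The skyscraper $\cO_0$ is invariant under tensoring with $\chi_\al^*\Pic^0E$. So $\Psi(\cO_0)$ is invariant under tensoring with $\chi_{\al'}^*\Pic^0E$. By Lemma~\ref{lem:support} it is supported on finitely many fibers of $\chi_{\al'}$. Being indecomposable, it is supported on one fiber, say over $t_0$.

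For $x\in\fA$ write $g(x,0)=(x',\la')$. We have $x'_{\al'}=x_\al$, because $g$ is symplectic and sends $(0,\al)$ to $(0,\al')$. Hence $\Psi(\cO_x)=S_{(x',\la')}\Psi(\cO_0)$ is supported over $x_\al+t_0$. Lemmas~\ref{lem:modules}(1) and \ref{lem:test} show that $\Psi$ is adapted.
\end{proof}

\subsubsection{Step 3: all simple roots at once}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an equivalence $\Psi_0$ of class $g$. By Proposition~\ref{prop:rankone} and (O2), for each $i$ there is a point $p_i$ such that $\Psi_0S_{p_i}$ is adapted to $(\al_i,\al'_i)$. The homomorphism
\[
\fA\times\fA^\vee\to(E\times E)^I,\qquad (a,\la)\mapsto(a_{\al_i},\la_{\al_i^\vee})_{i\in I},
\]
is surjective, since the simple roots and the simple coroots are linearly independent. So there is a point $p$ with $p-p_i\in Z_{\al_i}$ for all $i$. By Lemma~\ref{lem:twist}(2), $\Psi=\Psi_0S_p$ is adapted to every pair $(\al_i,\al'_i)$. For $g=J$, Lemma~\ref{lem:fourier} allows us to take $\Psi=\Psi_\cP$ instead. Let $\phi_i$ be the corresponding isomorphisms. None of these choices involves $\hbar$.

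Convolving the $\phi_i$ gives $\Ad_\Psi(\cO\de_w)\cong\cO\de_w$ for every $w\in W=W'$. The functor $\Ad_\Psi$ is exact and monoidal and preserves colimits. By induction on $l$, the objects $\Ad_\Psi F_l\cH^\circ$ therefore form an increasing sequence of sheaves, and they make $\cB=\Ad_\Psi\cH^\circ$ a Bruhat algebra.

The $u_i$ of Proposition~\ref{prop:pres} and the $\phi_i$ determine elements $u_i'\in\cB_K$. By adaptedness and \eqref{eq:transport},
\[
\cB_i=\cB_{\al'_i}(\wp(\hbar_i))\quad(\hbar_i\ne0),\qquad \cB_i=\cB(0,1)\quad(\hbar_i=0).
\]

It remains to check the braid relations. Let $s_is_j\cdots=w=s_js_i\cdots$ be one of them. It holds for the $u_i$, so $u'_iu'_j\cdots=\epsilon_{ij}\,u'_ju'_i\cdots$, where $\epsilon_{ij}$ is the ratio of the two isomorphisms
\[
\phi_j\star\phi_i\star\cdots,\quad \phi_i\star\phi_j\star\cdots\ :\ \Ad_\Psi(\cO\de_w)\to\cO\de_w.
\]
This ratio does not depend on $\hbar$. Applying Lemma~\ref{lem:braid} to a constant non-zero parameter gives $\epsilon_{ij}=1$. So the $u'_i$ satisfy the braid relations for every parameter.

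Since $\wp$ is even, Proposition~\ref{prop:pres} gives $\cB\cong\cH'^\circ$. The remaining claims follow from Lemma~\ref{lem:monad}.
\end{proof}

\subsection{From equivalences to dualities}
\begin{theorem}\label{thm:converse}
Let $\cR$ and $\cR'$ be of finite type, and let all $\hbar_i$ and $\hbar'_j$ be non-zero. Suppose that an equivalence of class $g$ lifts to $D(\cH)\simeq D(\cH')$. Then $g$ is a duality, and $\hbar'_i=\pm\hbar_i$ for all $i$.
\end{theorem}

If $\End E=\bbZ$, then by (O1) this applies to every equivalence that lifts. We begin again with a single root.

\begin{lemma}\label{lem:converse}
If $\Psi$ has class $g$ and $\Ad_\Psi\cB_\al(c)\cong\cB_{\al'}(c')$, then $g\Lambda_\al=\Lambda'_{\al'}$ and $c=c'$. If moreover $\cR=\cR'$ and $\Psi=S_p$, then $p\in Z_\al$.
\end{lemma}
\begin{proof}
Dividing by the unit gives $\Ad_\Psi(\cO\de_s)\cong\cO\de_{s'}$. So $gs=s'g$, and $g$ matches the $(-1)$-eigenlattices. In type $GL_2$ this eigenlattice is $\Lambda_\al$, on which $\omega$ is not unimodular. In the other types $\omega$ is unimodular on it. So both data have type $GL_2$, or neither does.

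We are free to compose $\Psi$ with adapted equivalences. By Proposition~\ref{prop:rankone}, if $g\Lambda_\al=\Lambda'_{\al'}$ we may assume $\cR=\cR'$ and $g=1$. Otherwise we may assume that $\cR=\cR'$ has type $SL_2$ and $g=\sm10{-1}1\oplus1$, because $\Gamma_0(2)$ has just two double cosets in $SL_2(\bbZ)$. By (O2), up to shift, $\Psi=\cL\otimes\tr_{a*}(-)$. Here $\cL=\cO(\la)$ in the first case, and $\cL$ has degree one on the factor $E$ in the second.

The isomorphism $\Ad_\Psi(\cO\de_s)\cong\cO\de_s$ gives $sa=a$ and ${}^s\cL\cong\cL$. So $\cL$ has an equivariant structure, and by Lemma~\ref{lem:twist}(1),
\[
\Ad_\Psi\cB_\al(c)=\cB\big(\epsilon\,\tr_{a*}\xi_\al,\ c-\wp(z_\al-a_\al)\big).
\]
This must become $\cB_\al(c')$ after rescaling $u$. Hence $a_\al=0$, $c=c'$, and $\epsilon$ is constant on $D_\al$.

In type $SL_2$, the last condition means that $\cL|_E$ descends to $E/{\pm1}=\mathbb P^1$, so it is a power of $\cO(2[0])$. This excludes the second case, and gives $\la_{\al^\vee}=0$ in the first. In the other types $\al$ is primitive, and $s\la=\la$ already gives $\la_{\al^\vee}=0$.
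\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:monad}, there is an equivalence $\Psi$ of class $g$ with $\Ad_\Psi\cH^\circ\cong\cH'^\circ$. By (O3) we may assume that its kernel $\cK$ is a sheaf.

Fix a $W'\times W$-invariant polarization of $\fA'\times\fA$. By Lemma~\ref{lem:stable}, the sheaves $\cK\star\cO\de_w$ and $\cO\de_{w'}\star\cK$ are stable. They are pullbacks of $\cK$ by elements of $W'\times W$, so they have the same Hilbert polynomial. Each of the two families is therefore the list of Jordan--H\"older factors of the semistable sheaf
\[
\cK\star\cH^\circ\cong\cH'^\circ\star\cK.
\]
Hence $w\mapsto gwg^{-1}$ is an isomorphism $W\to W'$, and $\Ad_\Psi(\cO\de_w)\cong\cO\de_{gwg^{-1}}$.

Fix $i$. The operator $1-gs_ig^{-1}$ has rank two on $\Lambda'$, hence rank one on $X'^*$. So $gs_ig^{-1}=s_\beta$ for a positive root $\beta$ of $\cR'$. We claim that $\beta$ is simple.

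The object $\Ad_\Psi(\cH^\circ/\cH^\circ_i)$ is an iterated extension of sheaves, so $\Ad_\Psi\cH_i^\circ$ is a subsheaf of $\cH'^\circ$. Undoing the twist gives a subsheaf of $\cH'$ with sections $a+b\de_{s_\beta}$, in which $b$ ranges over an invertible sheaf $\cN\subset K'$ of degree zero. Conditions ii) and iii) of Definition~\ref{def:H} give
\[
\cN\subset\cO\Big(D_\beta-\sum_{\gamma\in\Phi'(s_\beta)}D_{\hbar',\gamma}\Big).
\]
Since $\beta\in\Phi'(s_\beta)$, the right side has negative degree unless $\Phi'(s_\beta)=\{\beta\}$. So $\beta$ is simple.

We obtain an injection $I\to I'$, which is a bijection by symmetry. With this labeling, $\Ad_\Psi\cH_i^\circ\subset\cH_i'^\circ$. Modulo $\cO$, the inclusion is a non-zero endomorphism of $\cO\de_{s'_i}$, so it is an equality. Lemma~\ref{lem:converse} now gives $g\Lambda_{\al_i}=\Lambda'_{\al'_i}$ and $\wp(\hbar_i)=\wp(\hbar'_i)$.
\end{proof}

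\section{Conclusions}\label{sec:concl}

\subsection{Langlands duality}
Let $\rho_\hbar^\vee$ be the analogue of $\rho_\hbar$ for $\cR^L$. Let $\pi_1,\pi_2$ be the two projections from $\fA\times\fA^\vee$, and put
\[
\bbL=\cP\otimes\big(\cO(\rho_\hbar)\boxtimes\cO(-\rho_\hbar^\vee)\big),\qquad FM=R\pi_{2*}(\bbL\otimes\pi_1^*-).
\]
For a constant parameter in finite type, $\bbL$ is the kernel used in \cite{ZZ23}. The case $g=J$ of Theorem~\ref{thm:main} reads as follows.

\begin{corollary}\label{cor:langlands}
For every root datum and every parameter, $FM$ lifts to an equivalence $D(\cH)\simeq D(\cH^L)$. In finite type it restricts to $D^b(\Mod\cH)\simeq D^b(\Mod\cH^L)$.
\end{corollary}

Up to shift, $FM$ exchanges homogeneous bundles with sheaves of finite support \cite[Example 3.2]{Mu81}. Restricting to such modules recovers the equivalence of abelian categories in \cite{ZZ23}. The functors can also be compared directly.

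\begin{prop}\label{prop:unique}
Let $\cR$ be of finite type, with all $\hbar_i\neq0$. Every functor $\Mod\cH\to\Mod\cH^L$ lying over $H^0FM:\Coh\fA\to\Coh\fA^\vee$ is the zeroth cohomology of the equivalence in Corollary~\ref{cor:langlands}.
\end{prop}
\begin{proof}
We first show that every endomorphism of the bimodule $\cH$ is a scalar. It acts on $K\de_w$ by a function $c_w$ which preserves $\cN_w$, so $c_w$ is constant. If $\ell(s_iw)<\ell(w)$, then near the origin the leading coefficient of $T_w$ has a pole along $D_{\al_i}$. Condition ii) then forces $c_w=c_{s_iw}$. The same holds for $\cH^L$. So exactly one map of bimodules $\cH^L\to\Ad_{FM}\cH$ preserves the unit.

Given a functor as in the statement, adjunction gives natural maps
\[
\theta_N:\cH^L\star H^0FM(N)\to H^0FM(\cH\star N),\qquad N\in\Coh\fA,
\]
compatible with the units. For a module $M$, the action on $H^0FM(M)$ is $\theta_M$ followed by the image of $\cH\star M\to M$. So $\theta$ determines the functor.

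Extend $\theta$ to quasi-coherent sheaves by filtered colimits, and evaluate it on the pushforwards of $\cO_U$ for affine open sets $U\subset\fA$. The resulting maps glue to a map of kernels $\cH^L\star\bbL\to\bbL\star\cH$ which induces $\theta$. By the first paragraph, this map is unique.
\end{proof}

\subsection{The $S$-duality group}
Let $\Gamma$ be the group of dualities $\cR\to\cR$ whose permutation of $I$ preserves the $\hbar_i$ up to sign. Theorems~\ref{thm:main} and \ref{thm:converse}, with (O1), (O2) and Lemmas~\ref{lem:twist} and \ref{lem:converse}, give the following.

\begin{corollary}
Let $\cR$ be of finite type, with all $\hbar_i\ne0$, and let $\End E=\bbZ$. The autoequivalences of $D(\fA)$ that lift to $D(\cH)$ form a group $\widetilde\Gamma$, and there is an exact sequence
\[
1\to\bbZ\times\bigcap_{i\in I}Z_{\al_i}\to\widetilde\Gamma\to\Gamma\to1.
\]
\end{corollary}

\begin{example}
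Let $\cR$ be simply laced and of adjoint type, with weight lattice $P$ and root lattice $Q$. Then $\Lambda=P\oplus Q$. The map $(y,\mu)\mapsto(ay+b\mu,cy+d\mu)$ is a duality for every $\sm abcd\in\Gamma_0(N)$, where $N$ is the exponent of $P/Q$. For $GL_n$, the same formula embeds $SL_2(\bbZ)$ in $\Gamma$.

Let $r>0$ and $d$ be coprime. Some autoequivalence of $D(E)$ with class in $SL_2(\bbZ)$ takes the skyscrapers to the stable bundles of rank $r$ and degree $d$. Its $n$th external power lifts to $D(\cH)$ for $GL_n$, after composition with some $S_p$. So the following two abelian categories of $\cH$-modules are equivalent:
\begin{itemize}
\item the coherent modules of finite support;
\item the modules whose underlying sheaf is an iterated extension of bundles $V_1\boxtimes\dots\boxtimes V_n$, with each $V_k$ stable of rank $r$ and degree $d$.
\end{itemize}
Wherever the classification of simple modules by nilpotent Higgs bundles in \cite{ZZ22} applies to the first category, it therefore applies to every slope $d/r$.
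\end{example}

\subsection{Isogenous groups of type $A$}
\begin{corollary}
Let $d$ and $d'$ divide $n$, and fix $\hbar\in E$. If
\[
\gcd(d,n/d)=\gcd(d',n/d'),
\]
then the elliptic Hecke algebras of $SL_n/\mu_d$ and $SL_n/\mu_{d'}$ are derived equivalent. If $\hbar\ne0$ and $\End E=\bbZ$, this condition is also necessary for some equivalence $D(\fA)\to D(\fA')$ to lift.
\end{corollary}
\begin{proof}
Identify $P/Q$ with $\bbZ/n$, and put $k=\gcd(d,n/d)$. The lattice $\Lambda$ is the preimage in $P\oplus P$ of $L_d/n\bbZ^2$, where $L_d=(n/d)\bbZ\oplus d\bbZ$. The elementary divisors of $L_d\subset\bbZ^2$ are $k$ and $n/k$. So if the two greatest common divisors agree, some element of $SL_2(\bbZ)$ carries $L_d$ to $L_{d'}$. It defines a duality, and Theorem~\ref{thm:main} applies.

Conversely, a duality preserves the group $\Lambda/\sum_i\Lambda_{\al_i}\cong\bbZ/k\oplus\bbZ/(n/k)$, which determines $k$. Now apply Theorem~\ref{thm:converse}.
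\end{proof}

In particular, for square-free $n$ all semisimple groups of type $A_{n-1}$ give the same derived category.

Our converse concerns only equivalences compatible with the forgetful functors. We do not classify abstract derived equivalences of the algebras. Nor do we address the comparison with Cherednik's Fourier transform proposed in \cite{ZZ23}.

\appendix
\section{Invariant sheaves on abelian varieties}
We prove the two facts about sheaves that were used in \S~\ref{sec:main}. Both are in the spirit of Mukai's theory of semi-homogeneous bundles.

\begin{lemma}\label{lem:support}
Let $\chi:B\to C$ be a homomorphism of abelian varieties. Let $\cF$ be a coherent sheaf on $B$ with $\cF\otimes\chi^*\cL\cong\cF$ for all $\cL\in\Pic^0C$. Then the support of $\cF$ has finite image in $C$.
\end{lemma}
\begin{proof}
Otherwise there is a smooth projective curve $Y$ with a map $\nu$ to the support such that $\chi\nu$ is non-constant. Modulo torsion, $\nu^*\cF$ is a bundle of some rank $r>0$. Taking determinants shows that $(\chi\nu)^*\cL^{r}$ is trivial for all $\cL$. So $\Pic^0C\to\Pic^0Y$ is zero, and $\chi\nu$ is constant. This is a contradiction.
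\end{proof}

For Gieseker stability, and for the uniqueness of maximal destabilizing subsheaves and of Jordan--H\"older factors, see \cite[Chapter 1]{HL10}.

\begin{lemma}\label{lem:stable}
Let the sheaf $\cK$ be the kernel of an equivalence of class $g$. Then $\cK$ is Gieseker stable for every polarization of $\fA'\times\fA$.
\end{lemma}
\begin{proof}
The group $G=\fA\times\fA^\vee$ acts on isomorphism classes of sheaves by $\cF\mapsto S_{gp}\star\cF\star S_p^{-1}$. These operations are translations composed with twists by $\Pic^0$. So they are exact and preserve Hilbert polynomials. They fix the class of $\cK$.

Let $\cK_1$ be the maximal destabilizing subsheaf of the first non-zero term of the torsion filtration of $\cK$. Let $\cF\subset\cK_1$ be a stable subsheaf with the same reduced Hilbert polynomial. The group $G$ fixes the class of $\cK_1$, so it permutes the finitely many Jordan--H\"older factors of $\cK_1$. Being divisible, it fixes each of them, and in particular $\cF$.

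It follows that the cohomology sheaves of $\cG=\cK^{-1}\star\cF$ are invariant under conjugation by every $S_p$. By Lemma~\ref{lem:support}, applied to the difference map $\fA\times\fA\to\fA$, they are supported on finitely many translates of the diagonal. Filter them by the powers of the ideal of this union. The subquotients are translation-invariant sheaves on copies of $\fA$. Such sheaves are homogeneous bundles, hence iterated extensions of line bundles in $\Pic^0\fA$ \cite[Example 3.2]{Mu81}.

So in the Grothendieck group, $[\cF]$ is an integer combination of classes $[\cK\star S_p]$. The Hilbert polynomial of $\cF$ is therefore an integer multiple of that of $\cK$. Since $0\ne\cF\subset\cK$, we conclude that $\cF=\cK$.
\end{proof}

\begin{thebibliography}{GKV97}

\bibitem[AST13]{AST13} O. Aharony, N. Seiberg, and Y. Tachikawa, {\em Reading between the lines of four-dimensional gauge theories}, 2013. arXiv:1305.0318.

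\bibitem[BFN10]{BFN10} D. Ben-Zvi, J. Francis, and D. Nadler, {\em Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. {\bf 23} (2010), 909--966.

\bibitem[GKV97]{GKV97} V. Ginzburg, M. Kapranov, and E. Vasserot, {\em Residue construction of Hecke algebras}, Adv. Math. {\bf 128} (1997), 1--19.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, {\em The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[K06]{K06} A. Kapustin, {\em Wilson--'t Hooft operators in four-dimensional gauge theories and S-duality}, Phys. Rev. D {\bf 74} (2006). arXiv:hep-th/0501015.

\bibitem[Lur]{Lur} J. Lurie, {\em Higher Algebra}, 2017.

\bibitem[Lus89]{Lus89} G. Lusztig, {\em Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. {\bf 2} (1989), 599--635.

\bibitem[M22]{M22} P. Magni, {\em Derived equivalences of generalized Kummer varieties}, 2022. arXiv:2208.11183.

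\bibitem[Mu81]{Mu81} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[O02]{O02} D. Orlov, {\em Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. {\bf 66} (2002), 569--594. arXiv:alg-geom/9712017.

\bibitem[Pl07]{Pl07} D. Ploog, {\em Equivariant autoequivalences for finite group actions}, Adv. Math. {\bf 216} (2007), 62--74.

\bibitem[P11]{P11} A. Polishchuk, {\em Kernel algebras and generalized Fourier--Mukai transforms}, J. Noncommut. Geom. {\bf 5} (2011), 153--251.

\bibitem[PR01]{PR01} A. Polishchuk and M. Rothstein, {\em Fourier transform for $D$-algebras, I}, Duke Math. J. {\bf 109} (2001), 123--146.

\bibitem[R20]{R20} E. Rains, {\em Elliptic double affine Hecke algebras}, SIGMA {\bf 16} (2020), 111.

\bibitem[RW20]{RW20} R. Rim\'anyi and A. Weber, {\em Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J. Topol. {\bf 13} (2020), 1139--1182.

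\bibitem[ZZ22]{ZZ22} G. Zhao and C. Zhong, {\em Representations of the elliptic affine Hecke algebras}, Adv. Math. {\bf 395} (2022), 108077.

\bibitem[ZZ23]{ZZ23} G. Zhao and C. Zhong, {\em A Langlands duality of elliptic Hecke algebras}, 2023. arXiv:2310.13460.

\end{thebibliography}
\end{document}
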